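\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Totally Geodesic Seifert Surfaces\\ for Knots without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g\geq 1$, we construct infinitely many hyperbolic knots in the
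3-sphere that have trivial symmetry group and bound a totally geodesic
Seifert surface of genus $g$. Such surfaces have previously been obtained
as lifts of rigid 2-orbifolds, a method that applies only to symmetric
knots. Our examples come from a local modification of a periodic knot,
which destroys its symmetries but does not change the holonomy of its
Seifert surface.
\end{abstract}

\section{Introduction.}

The complement of a hyperbolic knot $K\subset S^3$ has a unique complete
hyperbolic metric. It therefore makes sense to ask whether a given surface
in $S^3\setminus K$ is isotopic to a totally geodesic one. For a Seifert
surface $F$ this is a strong condition: it says that the holonomy of every
loop in $F$ has real trace, and there is no way to deform the metric in
order to achieve this.

One would like to know which knots have such a surface, and for what
reason. In~\cite{AS}, Adams and Schoenfeld gave the first examples, among
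them the $(p,p,p)$-pretzel knots with $p\geq3$ odd. They begin with a knot
that is invariant under a finite group of symmetries, and with an invariant
Seifert surface whose quotient is a rigid 2-orbifold, such as a disk with
two cone points. The rigidity of the quotient forces the surface to be
totally geodesic. In~\cite{ABD}, Adams, Bennett, Davis, Jennings, Novak,
Perry and Schoenfeld produced large families by the same method, and
in~\cite{Sh}, Shapiro applied it in other 3-manifolds. For related results
on closed and on immersed totally geodesic surfaces in knot complements,
see~\cite{DGH,LP}.

To our knowledge, every totally geodesic Seifert surface for a knot in
$S^3$ that appears in the literature is a lift of a rigid 2-orbifold in
this sense. This raises the question of whether a knot with a totally
geodesic Seifert surface must have a symmetry. We show that the answer is
no, in every genus.

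\begin{theorem}\label{main}
For every $g\geq1$, there are infinitely many hyperbolic knots in $S^3$
that have trivial symmetry group and bound a totally geodesic Seifert
surface of genus $g$. More generally, for every divisor $d$ of $2g+1$,
there are infinitely many such knots with symmetry group exactly $\Z_d$.
\end{theorem}

The knots with $d=1$ are chiral and non-invertible, and they have no
periods, free or otherwise. In particular, their Seifert surfaces are not
lifts of rigid 2-orbifolds from any quotient of $S^3$ by a finite group.
Indeed, such a group would have to be trivial, and a once-punctured surface
of genus $g$ is not itself rigid.

The modification we use is mutation along a closed surface of genus two,
whose effect on hyperbolic structures was determined by Ruberman~\cite{Ru}.
We first build a knot of period $n=2g+1$ with a totally geodesic Seifert
surface $F$, following the method of~\cite{AS}. We arrange that its
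complement contains $n$ copies of the exterior $E$ of a knotted genus two
handlebody, disjoint from $F$ and cyclically permuted by the period. We
then remove just one copy of $E$ and glue it back using the hyperelliptic
involution of its boundary. This involution extends over the handlebody, so
the ambient manifold is still $S^3$. It also acts trivially on
Teichm\"uller space, so the holonomy of $F$ does not change. However, it
does not extend over $E$, and this breaks the period. To rule out all other
symmetries, we twist along meridian disks of the handlebody to create short
geodesics, an idea that goes back to Kojima~\cite{Ko}. Drilling out these
geodesics replaces each genus two surface by a pair of thrice-punctured
spheres, and these control the isometries.

\begin{remark}
Our surfaces still have an intrinsic isometry of order $n$, even though it
does not extend to the knot complement. We do not know whether a totally
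geodesic Seifert surface can have trivial isometry group, and we make no
claim about hidden symmetries of our knots. We also do not settle the
question in~\cite{ABD} of whether a knot can bound a non-orientable totally
geodesic surface.
\end{remark}

The paper is organized as follows. In Section~\ref{prelim}, we state the
results we use and prove three lemmas. In Section~\ref{construct}, we
construct the knots. In Section~\ref{geodesic}, we prove the Geodesic
Surface Theorem, Theorem~\ref{thmgeo}, which shows that their Seifert
surfaces are totally geodesic. In Section~\ref{symmetry}, we prove the
Symmetry Theorem, Theorem~\ref{thmsym}, and deduce Theorem~\ref{main}.

\section{Preliminaries.}\label{prelim}

All 3-manifolds are oriented. Surfaces in a compact 3-manifold are properly
embedded unless they lie in its boundary. We call a sphere with three
holes, or with three punctures, a {\em pair of pants}.

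\begin{definition}\
\begin{enumerate}[1.]
\item A compact, connected 3-manifold $Q$ with nonempty boundary is
{\em excellent} if it is irreducible, boundary-irreducible and not a ball,
and every incompressible surface of Euler characteristic zero in $Q$ is
boundary parallel.
\item The {\em symmetry group} of a hyperbolic knot $K$ is the full
isometry group $\Isom(S^3\setminus K)$.
\item A Seifert surface for a hyperbolic knot is {\em totally geodesic} if
it is isotopic to an embedded totally geodesic surface in the knot
complement.
\end{enumerate}
\end{definition}

By Thurston's hyperbolization theorem~\cite{Mo}, the interior of an
excellent manifold whose boundary consists of tori has a complete
hyperbolic metric of finite volume. We obtain excellent manifolds from the
following two results of Myers~\cite[Theorem~1.1 and Lemma~2.1]{My}.

\begin{theorem}[Myers]\label{myers}
Let $Q$ be a compact, connected 3-manifold.
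\begin{enumerate}[(a)]
\item Let $J\subset Q$ be a nonempty, compact, properly embedded 1-manifold
that meets each sphere in $\partial Q$ in at least two points. Then $J$ is
homotopic, relative to $\partial J$, to a 1-manifold whose exterior in $Q$
is excellent.
\item Let $Q'$ be obtained by splitting $Q$ along a two-sided, possibly
disconnected surface, and let $S\subset\partial Q'$ be the union of the two
copies of this surface. Suppose that every component of $Q'$ is excellent,
that every component of $S$ has negative Euler characteristic, and that
both $S$ and the closure of $\partial Q'\setminus S$ are incompressible in
$Q'$. Then $Q$ is excellent.
\end{enumerate}
\end{theorem}

Since excellent manifolds are boundary-irreducible, the incompressibility
hypothesis in (b) holds whenever every component of $\partial S$ is
nontrivial in $\partial Q'$. This is the form in which we will check it.

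\begin{lemma}\label{pants}
Let $Q$ be excellent. There is a finite set $\cC(Q)$ of isotopy classes of
curves in $\partial Q$ with the following property. If $R\subset Q$ is an
incompressible pair of pants whose boundary curves are nontrivial in
$\partial Q$, then either $R$ is boundary parallel or all of its boundary
curves belong to $\cC(Q)$.
\end{lemma}

\begin{proof}
Up to isotopy, $Q$ contains only finitely many incompressible,
boundary-incompressible surfaces of a given Euler
characteristic~\cite[Corollary~2.3]{JO}. Let $\cC(Q)$ consist of the
boundary curves of those that are pairs of pants. It remains to show that
if $R$ is boundary-compressible, then it is boundary parallel.

A boundary-compression turns $R$ into a surface $R'$ consisting of one or
two annuli. Their cores are homotopic to boundary curves of $R$, so these
annuli are incompressible. Hence each is parallel, through a solid torus
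$V_i$, to an annulus $B_i\subset\partial Q$. We recover $R$ from $R'$ by
attaching a band along an arc $b\subset\partial Q$ that meets $\partial R'$
only in its endpoints.

Suppose that $b$ lies in some $B_i$. The curves of $\partial R'$ cut $B_i$
into annuli, and $b$ lies in one of them. Surgery along $b$ then produces a
trivial component of $\partial R$, a contradiction. So the interior of $b$
misses every $B_i$. If $R'$ has two components, then $b$ joins them, so
neither lies in the solid torus of the other and $V_1\cap V_2=\emptyset$.
In either case, the union of the $V_i$ with a neighborhood of $b$ is a
product region between $R$ and $\partial Q$.
\end{proof}

A closed surface of genus two has a {\em hyperelliptic involution} $\iota$.
It acts trivially on Teichm\"uller space, and it preserves the isotopy
class of every simple closed curve, reversing the orientation of those that
are nonseparating. The next lemma is due to Ruberman~\cite{Ru}. We include
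a short derivation of the form we need.

\begin{lemma}\label{mutation}
Let $Z$ be a compact 3-manifold whose components are excellent, and let
$\partial_0Z$ be the union of its boundary components of genus at least
two. Let $\tau$ be an orientation-reversing involution that identifies the
components of $\partial_0Z$ in pairs, with $Z/\tau$ connected. Let $\tau'$
be obtained by composing some of the genus two identifications with
$\iota$. Then the interiors of $Z/\tau$ and $Z/\tau'$ are hyperbolic of
finite volume, and for each component $Y$ of $Z$, their holonomy
representations have conjugate restrictions to $\pi_1(Y)$.
\end{lemma}

\begin{proof}
We use Thurston's solution of the gluing problem; see~\cite{Mo}
and~\cite[Section~3]{Mc}. The Teichm\"uller space $\cT(\partial_0Z)$
parametrizes the geometrically finite structures on the interior of $Z$
whose only cusps are the boundary tori. Let $\sigma$ be the skinning map.
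Because $Z$ is atoroidal and acylindrical, the self-map
$\tau_*\circ\sigma$ of $\cT(\partial_0Z)$ has a fixed point. Moreover, any
fixed point $x$ determines a complete hyperbolic structure of finite volume
on the interior of $Z/\tau$, whose holonomy restricts on each component of
$Z$ to the holonomy of $x$. The same statements hold for $\tau'$. Since
$\iota$ acts trivially on Teichm\"uller space, $\tau'_*=\tau_*$. Thus a
single point $x$ gives both structures.
\end{proof}

The last lemma is standard.

\begin{lemma}\label{fuchsian}
Let $F$ be an incompressible Seifert surface for a hyperbolic knot $K$. If
the holonomy group $\Lambda$ of $\pi_1(F)$ is conjugate into
$\PSL_2(\R)$, then $F$ is totally geodesic.
\end{lemma}

\begin{proof}
Let $\Pi\subset\mathbb{H}^3$ be the plane preserved by $\Lambda$. The
element $\partial F$ is parabolic, is not a proper power and is
null-homologous in $F$. So it represents a null-homologous loop around a
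cusp of $\Pi/\Lambda$, and this cusp must be the only end of $\Pi/\Lambda$.
Hence $\Pi/\Lambda$ has finite area, and $F$ is properly homotopic to the
totally geodesic immersion $\Pi/\Lambda\to S^3\setminus K$.

The lifts of $F$ are pairwise disjoint, and their limit sets are the
translates of the circle $\partial\Pi$. So no two of these circles cross,
and the translates of $\Pi$ are pairwise disjoint or equal. The immersion
is therefore a finite covering of an embedded surface. Since $F$ meets a
meridian of $K$ exactly once, the covering has degree one. Finally,
properly homotopic incompressible surfaces of this kind are
isotopic~\cite{Wa}.
\end{proof}

\section{The Construction.}\label{construct}

Fix $g\geq1$ and let $n=2g+1$. The index $j$ runs over $\Z_n$. We construct
two excellent manifolds $E$ and $Y$, and then glue $n$ copies of $E$ to
$Y$.

\subsection*{The outer piece.}

Let $J\subset S^3$ be a non-invertible knot, for instance the
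$(3,5,7)$-pretzel knot~\cite{Tr}. By Theorem~\ref{myers}(a), there is an
arc $\alpha$ with endpoints on $J$ such that the exterior $E$ of
$J\cup\alpha$ is excellent. Let $H$ be the complementary genus two
handlebody, so that $S^3=H\cup E$. Write $\Sigma=\partial H=\partial E$.

\subsection*{The inner piece.}

Let $\Delta$ be a disk in the interior of $H$, and let $U=\partial\Delta$.
Cutting $H$ open along $\Delta$ gives a manifold $W$ whose boundary
consists of $\Sigma$ and a sphere $\Delta_+\cup_U\Delta_-$. Take copies
$W_j$ of $W$, and glue $\Delta_+\subset W_j$ to
$\Delta_-\subset W_{j+1}$. The result is the $n$-fold cyclic cover
$p\colon\wh H\to H$ branched along $U$. Let $\rho$ be the deck
transformation taking $W_j$ to $W_{j+1}$. The boundary of $\wh H$ consists
of $n$ surfaces $\Sigma_j$, which we identify with $\Sigma$ by means of
$p$.

Choose two points $x,y\in U$ and two points $z_1,z_2$ in the interior of
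$\Delta$, with copies $z_i^\pm\in\Delta_\pm$. By Theorem~\ref{myers}(a),
there are three disjoint arcs in $W$, running
\[
\text{from $x$ to $z_1^+$,}\qquad
\text{from $z_1^-$ to $z_2^+$,}\qquad
\text{and from $z_2^-$ to $y$,}
\]
whose union has excellent exterior $Q$. In $H$, these arcs join up to form
a single arc $\beta$ from $x$ to $y$. Its preimage $\Theta=p^{-1}(\beta)$
is a graph with two vertices $x,y$ and $n$ edges, which we orient from $x$
to $y$. The exterior $X$ of $\Theta$ in $\wh H$ is a union of copies
$Q_j\subset W_j$ of $Q$.

\begin{claim}\label{Xexc}
The manifold $X$ is excellent.
\end{claim}

\begin{proof}
We attach the $Q_j$ one at a time. For $0\leq m\leq n-2$, let
$X_m=Q_0\cup\dots\cup Q_m$. The manifold $W_0\cup\dots\cup W_m$ has one
spherical boundary component, made up of the disk $\Delta_-$ of $W_0$ and
the disk $\Delta_+$ of $W_m$. Let $A_-$ and $A_+$ be the parts of these two
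disks that lie in $\partial X_m$. Each is a pair of pants, with two inner
boundary curves around the points $z_1^\pm,z_2^\pm$ and one outer boundary
curve. Their union $A_-\cup A_+$ is a sphere with six holes, one at each of
the points $x,y,z_1^\pm,z_2^\pm$.

We check that the boundary curves of $A_-$, $A_+$ and $A_-\cup A_+$ are all
nontrivial in $\partial X_m$. The part of $\Theta$ in
$W_0\cup\dots\cup W_m$ is a union of oriented paths. Each path starts at
$x$, $z_1^-$ or $z_2^-$ and ends at $y$, $z_1^+$ or $z_2^+$, and the paths
are disjoint away from $x$ and $y$. The component of $\partial X_m$ that
contains $A_\pm$ is therefore a sphere with one handle for each path, and
the meridians of the paths are linearly independent in its homology. The
curve around each of the six points is homologous, up to sign, to the sum
of the meridians of the paths that start or end there. The outer boundary
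curve of $A_+$ is homologous to the sum of the meridians of the two
distinct paths that end at $z_1^+$ and $z_2^+$, and similarly for $A_-$.
All of these classes are nonzero.

Now $X_0=Q$ is excellent. For $m<n-2$, we obtain $X_{m+1}$ by gluing
$A_+\subset\partial X_m$ to $A_-\subset\partial Q_{m+1}$. So
Theorem~\ref{myers}(b) shows inductively that $X_{n-2}$ is excellent.
Finally, $X$ is obtained by gluing $X_{n-2}$ to $Q_{n-1}$ along
$A_-\cup A_+$, and Theorem~\ref{myers}(b) applies once more.
\end{proof}

Thicken $\beta$ to a narrow disk $D\subset H$ that meets $U$ transversely
in the two points $x$ and $y$ only. After adding a half-twist to $D$ along
$\beta$ if necessary, these two intersection points have the same sign. Let
\[
F=p^{-1}(D),\qquad K=\partial F .
\]
The monodromy of $p$ along $\partial D$ is $\pm2\in\Z_n$. Since $n$ is odd,
$K$ is connected. The surface $F$ is orientable with $\chi(F)=2-n$, so it
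has genus $g$.

Let $Y$ be the exterior of $K$ in $\wh H$. Its boundary consists of one
torus and the $n$ surfaces $\Sigma_j$. A regular neighborhood of $F$ is
also a regular neighborhood of $\Theta$. So splitting $Y$ along $F$ gives
$X$, and the two copies of $\partial F$ are nontrivial in $\partial X$. It
follows from Claim~\ref{Xexc} and Theorem~\ref{myers}(b) that $Y$ is
excellent. Since both copies of $F$ are incompressible in $X$, the surface
$F$ is incompressible in $Y$.

\subsection*{The gluing maps.}

The spine $J\cup\alpha$ of $H$ has two vertices and three edges. Let
$c_1,c_2\subset\Sigma$ be the meridians of the two edges in $J$, and let
$c_3$ be the meridian of $\alpha$. These curves bound disks in $H$. They
cut $\Sigma$ into two pairs of pants $P$ and $P'$, each bounded by all
three curves.

There is a disk in $H$, disjoint from $c_2\cup c_3$, whose boundary meets
$c_1$ essentially in two points. (Cut $H$ along the disk bounded by $c_3$,
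and take a disk that cuts off the two resulting scars from the solid
torus.) Twisting along this disk changes $c_1$ through infinitely many
isotopy classes. It preserves $c_2$ and $c_3$, and it preserves the solid
torus with core $J$. We may therefore choose the curves so that
\begin{equation}\label{generic}
\text{$c_1\notin\cC(E)$, and no copy of $c_1$ in $\partial Y$ belongs to
$\cC(Y)$,}
\end{equation}
where $\cC(E)$ and $\cC(Y)$ are the finite sets of Lemma~\ref{pants}. The
disks bounded by $c_1,c_2,c_3$ are still dual to a spine of $H$ whose first
two edges form the knot $J$.

\begin{claim}\label{noflip}
No orientation-preserving homeomorphism of $E$ preserves each of
$c_1,c_2,c_3$ and exchanges $P$ with $P'$.
\end{claim}

\begin{proof}
Such a homeomorphism extends over the three disks bounded by the $c_i$, and
then over the two remaining balls of $H$. We obtain an
orientation-preserving homeomorphism of $S^3$ that preserves each edge of
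the spine and exchanges its two vertices. It takes $J$ to itself with the
orientation reversed, which contradicts the choice of $J$.
\end{proof}

We represent $\iota$ by a map that preserves each $c_i$. It reverses their
orientations, so it exchanges $P$ and $P'$. Let $t_i$ be the Dehn twist
about $c_i$. Given $\ve=(\ve_j)\in\{0,1\}^{\Z_n}$ and an integer $k\geq0$,
attach a copy $E_j$ of $E$ to $\Sigma_j$ by the map
\begin{equation}\label{gluing}
\iota^{\ve_j}\circ t_1^{\,k}\circ t_2^{\,k^2}\circ t_3^{\,k^3}.
\end{equation}
We denote the resulting manifold $Y\cup\bigcup_jE_j$ by $M_{\ve,k}$.

\begin{claim}\label{sphere}
The manifold $M_{\ve,k}$ is the exterior of a knot $K_{\ve,k}$ in $S^3$,
and $F$ is a Seifert surface of genus $g$ for this knot.
\end{claim}

\begin{proof}
We must show that $\wh H\cup\bigcup_jE_j$ is the 3-sphere. Let $B$ be a
ball in the interior of $H$ that contains $\Delta$. Since $U$ is unknotted
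in $B$, the preimage $p^{-1}(B)$ is $S^3$ minus $n$ open balls. The rest of
$\wh H$ consists of $n$ copies of $H\setminus B$. The map~\eqref{gluing}
preserves each $c_i$, so it extends over $H$. Thus each $E_j$ combines with
a copy of $H\setminus B$ to form a ball, and the claim follows.
\end{proof}

\section{The Geodesic Surface Theorem.}\label{geodesic}

\begin{theorem}[Geodesic Surface Theorem]\label{thmgeo}
For all $\ve$ and $k$, the knot $K_{\ve,k}$ is hyperbolic and its Seifert
surface $F$ is totally geodesic.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{mutation} to the disjoint union of $Y$ and the $E_j$. It
shows that every $K_{\ve,k}$ is hyperbolic and that, for fixed $k$, the
restriction of the holonomy to $\pi_1(Y)$ does not depend on $\ve$, up to
conjugacy. The surfaces $\Sigma_j$ are incompressible on both sides, so $F$
remains incompressible in $M_{\ve,k}$. As $F\subset Y$,
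Lemma~\ref{fuchsian} reduces the theorem to showing that the holonomy of
$\pi_1(F)$ is conjugate into $\PSL_2(\R)$ when $\ve=0$. For this we use the
argument of~\cite{AS}.

When $\ve=0$, all of the gluing maps agree, so $\rho$ extends to an
orientation-preserving homeomorphism of $M_{0,k}$ of order $n$. By
Mostow--Prasad rigidity, the holonomy of $M_{0,k}$ extends to a
homomorphism from the orbifold fundamental group of
$M_{0,k}/\langle\rho\rangle$ to $\PSL_2(\C)$.

The quotient of $F$ is the disk $D$ with two cone points of order $n$. The
image of its orbifold fundamental group is generated by two elements $a,b$
with $a^n=b^n=1$, such that $ab$ represents $\partial D$. The element
$(ab)^n$ represents the longitude of the knot, so $ab$ is parabolic. Hence
$a$, $b$ and $ab$ have real traces. Every trace in $\langle a,b\rangle$ is,
up to sign, an integer polynomial in these three, and so is real. This
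group contains the holonomy of $\pi_1(F)$, so it is non-elementary. A
non-elementary group with real traces is conjugate into
$\PSL_2(\R)$~\cite[Corollary~3.2.5]{MR}, which completes the proof.
\end{proof}

\section{The Symmetry Theorem.}\label{symmetry}

The group $\Z_n$ acts on $\{0,1\}^{\Z_n}$ by shifting the index.

\begin{theorem}[Symmetry Theorem]\label{thmsym}
Fix $\ve$. For all sufficiently large $k$, the symmetry group of
$K_{\ve,k}$ is isomorphic to the stabilizer of $\ve$ in $\Z_n$. Moreover,
the length of the shortest closed geodesic in $S^3\setminus K_{\ve,k}$
tends to zero as $k\to\infty$.
\end{theorem}

\begin{proof}
We first fix notation. Let $c_{i,j}$, $P_j$ and $P'_j$ be the copies of
$c_i$, $P$ and $P'$ in $\Sigma_j\subset\partial Y$. Let $N$ be the exterior
of the $3n$ curves $c_{i,j}$ in $M_{\ve,0}$. Splitting $N$ along the $2n$
pairs of pants $P_j,P'_j$ gives $Y$ and the $E_j$. So $N$ is excellent by
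Theorem~\ref{myers}(b), and its interior is hyperbolic. As usual, we use
the same symbol for a compact manifold and for its hyperbolic interior.

We say that the cusp of $N$ at $c_{i,j}$ has {\em type $i$}. On this cusp,
let $\mu$ be the meridian of $c_{i,j}$, and let $\lambda$ be the boundary
slope of $P_j$ and $P_j'$. We orient them so that their intersection number
is $+1$. With the appropriate convention for the direction of the twists
$t_i$, the manifold $M_{\ve,k}$ is obtained from $N$ by Dehn filling each
cusp of type $i$ along the slope $\mu+k^i\lambda$.

Call an isometry of $N$ {\em admissible} if, for each $i$, it takes every
cusp of type $i$ to a cusp of type $i$, sending the pair $(\mu,\lambda)$ to
$\pm(\mu,\lambda)$. An admissible isometry preserves orientation, and it
preserves the one remaining cusp, which comes from $K$.

\begin{claim}\label{restrict}
For large $k$, the group $\Isom(M_{\ve,k})$ embeds in the group of
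admissible isometries of $N$.
\end{claim}

\begin{proof}
By Thurston's hyperbolic Dehn filling theorem~\cite{Th}, for large $k$ the
cores of the $3n$ filling solid tori are closed geodesics. All other
primitive closed geodesics have length bounded below independently of $k$.
By~\cite{NZ}, the length of a core is asymptotic to $2\pi/L^2$, where $L$
is the length of the filling slope on a cusp torus of area one. Thus the
cores of type $i$ have length comparable to $k^{-2i}$. In particular, this
proves the last assertion of the theorem.

For large $k$, every isometry of $M_{\ve,k}$ therefore permutes the cores
and preserves their types. It restricts to a homeomorphism of $N$, which is
properly homotopic to a unique isometry $\gamma$. This defines a
homomorphism $\Isom(M_{\ve,k})\to\Isom(N)$. If $\gamma$ is the identity,
then the original isometry induces an inner automorphism of
$\pi_1(M_{\ve,k})$, because $\pi_1(N)\to\pi_1(M_{\ve,k})$ is onto. It is
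then the identity as well, so the homomorphism is injective.

The isometry $\gamma$ takes filling slopes to filling slopes. So on each
cusp of type $i$ we have
\[
\gamma_*(\mu+k^i\lambda)=\pm(\mu+k^i\lambda).
\]
If a fixed $\gamma$ satisfies this equation for two values of $k$ with the
same sign, then it sends $(\mu,\lambda)$ to $\pm(\mu,\lambda)$ on that
cusp. Hence a non-admissible isometry can arise for at most two values of
$k$. Since $\Isom(N)$ is finite, the claim follows.
\end{proof}

By a theorem of Adams~\cite{Ad}, an incompressible thrice-punctured sphere
in an orientable hyperbolic 3-manifold of finite volume is isotopic to a
totally geodesic one. The surfaces $P_j,P_j'$ are disjoint. No two of them
are parallel, because $Y$ and $E$ are excellent. So we may assume that they
are disjoint totally geodesic surfaces in $N$.

\begin{claim}\label{permute}
An admissible isometry $\gamma$ permutes the surfaces $P_j,P'_j$.
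\end{claim}

\begin{proof}
Let $R$ be the image under $\gamma$ of one of these surfaces. Then $R$ is a
totally geodesic pair of pants with one puncture in a cusp of each type,
and each of its boundary slopes is $\lambda$. We argue by contradiction and
assume that $R$ is none of the $P_j,P'_j$.

If $R$ met one of these surfaces, it would do so transversely in simple,
properly embedded geodesics. A thrice-punctured sphere has no simple closed
geodesics, so such a geodesic would run out into a cusp. But the two
surfaces have the same slope in any cusp that they both enter, and distinct
totally geodesic surfaces with the same slope are disjoint deep in that
cusp. Hence $R$ is disjoint from all of the $P_j,P'_j$.

We may therefore regard $R$ as an incompressible pair of pants in $Y$ or in
some $E_j$, whose boundary curves are copies of $c_1$, $c_2$ and $c_3$. By
\eqref{generic} and Lemma~\ref{pants}, $R$ is boundary parallel there. So
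it is parallel to a pair of pants in some $\Sigma_j$ bounded by
$c_{1,j},c_{2,j},c_{3,j}$, that is, to $P_j$ or $P_j'$. Properly homotopic
totally geodesic surfaces coincide, and this is a contradiction.
\end{proof}

Splitting $N$ along the $P_j,P'_j$ gives hyperbolic manifolds with totally
geodesic boundary. Let $Y^\circ$ be the one that comes from $Y$. It has a
rank one cusp at each curve $c_{i,j}$. Let $G$ be the group of
orientation-preserving isometries of $Y^\circ$ that preserve the types of
these cusps. The deck transformation $\rho$ takes $c_{i,j}$ to $c_{i,j+1}$.
By Mostow--Prasad rigidity applied to the double of $Y^\circ$, it is
represented by an element of $G$, which we also call $\rho$.

\begin{claim}\label{indextwo}
Every element of $G$ either is a power of $\rho$ or exchanges the two sets
$\{P_j\}_{j\in\Z_n}$ and $\{P_j'\}_{j\in\Z_n}$.
\end{claim}

\begin{proof}
Suppose that an element of $G$ preserves one of the $2n$ boundary
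components of $Y^\circ$. It fixes each of the three punctures of that
component, since they have different types, and it preserves the boundary
orientation. So it is the identity on that component, and hence on
$Y^\circ$. Thus $G$ acts freely on the set of $2n$ boundary components.

The subgroup $\langle\rho\rangle$ has order $n$, so it has index at most
two in $G$ and is normal. Its orbits are the two sets in the statement, and
$G$ permutes them. An element that preserves both orbits agrees with a
power of $\rho$ on $P_0$. By freeness, it equals that power.
\end{proof}

Now let $\gamma$ be an admissible isometry of $N$. It permutes the pieces
of $N$ by Claim~\ref{permute}, and it preserves $Y^\circ$ because this
piece contains the cusp of $K$. So it restricts to an element of $G$, and
it takes $E_j$ to $E_{\pi(j)}$ for some permutation $\pi$ of $\Z_n$.

View the map $E_j\to E_{\pi(j)}$ as a homeomorphism of $E$. It preserves
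orientation and it preserves each $c_i$. By Claim~\ref{noflip}, it
preserves $P\subset\partial E$. On the other hand, by~\eqref{gluing}, the
surface $P\subset\partial E_j$ is glued to $P_j$ if $\ve_j=0$, and to
$P_j'$ if $\ve_j=1$. Comparing these facts with Claim~\ref{indextwo} leaves
two cases.

In the first case, $\gamma$ exchanges $\{P_j\}$ and $\{P_j'\}$. Then
$\ve_{\pi(j)}=1-\ve_j$ for every $j$. So exactly half of the entries of
$\ve$ equal $1$, which is impossible because $n$ is odd.

In the second case, $\gamma$ restricts to $\rho^a$ on $Y^\circ$ for some
$a\in\Z_n$. Then $\pi(j)=j+a$ and $\ve_{j+a}=\ve_j$ for every $j$, so $a$
stabilizes $\ve$. An isometry of $N$ is determined by its restriction to
$Y^\circ$. Together with Claim~\ref{restrict}, this shows that for large
$k$ the group $\Isom(M_{\ve,k})$ embeds in the stabilizer of $\ve$.

Conversely, if $a$ stabilizes $\ve$, then $\rho^a$ extends to a
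homeomorphism of $M_{\ve,k}$. The isometry homotopic to it takes the core
at $c_{1,j}$ to the core at $c_{1,j+a}$. So distinct values of $a$ give
distinct isometries, and the embedding is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d$ divide $n=2g+1$, and let $\ve$ be the indicator function of the
subgroup of order $d$ in $\Z_n$. The stabilizer of $\ve$ is that subgroup.
(For $d=1$, exactly one copy of $E$ is reglued by $\iota$.) By
Claim~\ref{sphere} and the Geodesic Surface Theorem, each $K_{\ve,k}$ is a
hyperbolic knot in $S^3$ with a totally geodesic Seifert surface of genus
$g$. By the Symmetry Theorem, its symmetry group is $\Z_d$ for all large
$k$. The lengths of the shortest geodesics tend to zero as $k\to\infty$, so
infinitely many of these knots are distinct.
\end{proof}

\end{document}
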